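# A stable and causal strangeness-neutral equation of state for QCD with an arbitrary 3D Ising critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an equation of state for QCD in $(T,\mu_B,\mu_Q,\mu_S)$ with a 3D Ising critical surface, and obtain its strangeness-neutral version by imposing the charge constraints exactly. It preserves the Taylor coefficients of a lattice-based crossover baseline to all orders. We prove that one explicit inequality guarantees stability and causality on the whole domain, including the mixed phase. The inequality can be met for every position of the critical point and every value of the Ising mapping parameters, so stability and causality exclude none of them. We also bound the latent heat of any stable and causal equation of state that differs from the baseline only in a narrow window, and show that our construction reaches 90% of this bound. Finally, we give closed expressions for the susceptibilities and the speed of sound at the neutral critical point.

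## I. Introduction

The QCD transition is a crossover at zero baryon density [1], and it is not known whether it turns first order in denser matter. Hydrodynamic studies of this question need an equation of state (EoS) that agrees with lattice QCD, contains a 3D Ising critical point, respects the charge content of the colliding nuclei, and is stable and causal.

Parotto et al. [2] matched an Ising singularity to lattice data through fourth order in $\mu_B/T$. Stafford et al. [3] adapted this scheme to the conditions $n_S=0$, $n_Q=0.4n_B$. Later work embedded the singularity in other backgrounds [4] and extended the range in $\mu_B$ [5]. Critical surfaces in all three chemical potentials are now available. Gyure et al. [6] obtain one, with mean-field exponents, from contours of constant entropy density. Monnai et al. [7] add a windowed Ising pressure to a four-dimensional baseline, and a related construction is reported in Ref. [8].

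For the Ising constructions, stability and causality are tested numerically after the parameters are chosen, and part of the parameter space fails [2,5,9]. In Ref. [7], the work closest to ours, stability is checked for $\mu_B\le0.56$ GeV and causality along neutral trajectories. The normalization of the critical term is limited there to a few tenths. The mixture method of Ref. [10] builds in stability, but has mean-field exponents.

Here we replace these tests with a proof and remove the restriction on the mapping parameters. We keep the baseline-plus-window form of Ref. [7]. The new ingredient is a convex continuation of the Ising pressure that has the same leading singularity but a bounded gradient. Sections II and III define the EoS and the conditions it must obey, and Sec. IV proves the results. All results are analytic, and no numerical tables are presented.

## II. The scaling equation of state

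Let $x=(T,\boldsymbol\mu)$, with $\boldsymbol\mu=(\mu_B,\mu_Q,\mu_S)$, range over a compact convex domain $D$ on which $T>0$. We take $D$ symmetric under $\boldsymbol\mu\to-\boldsymbol\mu$, and call a function even if it has this symmetry. The construction has six steps.

**1. Parametrize the Ising pressure.** As in Refs. [2,3,11],

$$
m=R^\beta\theta,\quad h=R^{\beta\delta}\tilde h(\theta),\quad r=R(1-\theta^2),\quad p=R^{2-\alpha}[\theta\tilde h(\theta)-g(\theta)].\tag{1}
$$

Here $\tilde h=\theta(1+a\theta^2+b\theta^4)$ with $a=-0.76201$ and $b=0.00804$. The exponents are $\beta=0.326$, $\delta=4.8$ and $\alpha=2-\beta(\delta+1)$. The angle obeys $|\theta|\le\theta_0\simeq1.1537$, the first positive zero of $\tilde h$. The polynomial $g$ is given in Appendix A. Normalization constants are absorbed in steps 3 and 4.

We write $z=(r,h)$ and $\nabla p=(e,m)$, and call the half-line $h=0$, $r\le0$ the cut. The Legendre transform of $p$ is

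$$
W=z\cdot\nabla p-p=R^{2-\alpha}\,\Omega(\theta).\tag{2}
$$

Appendix A shows that $p$ is convex and nonnegative, that $\Omega>0$, and that the Hessian $p''$ is positive definite for $R>0$, $|\theta|\le\theta_0$.

**2. Saturate it.** For a parameter $W_*>0$, define

$$
\Phi(z)=\min_{\lambda>0}\left[\lambda\,p(z/\lambda)+W_*\frac{(\lambda-1)^2}{\lambda}\right].\tag{3}
$$

**Lemma.** *The function $\Phi$ is convex, even in $h$, and analytic off the cut. It has the following properties.*

*(i) Let $z_0$, $e$, $m$ and $W$ be the Ising quantities at any $(R,\theta)$ with $W<W_*$. Then $\Phi$ is given on the whole plane by*

$$
z=\lambda z_0,\qquad \lambda=(1-W/W_*)^{-1/2},\qquad \nabla\Phi(z)=(e,m),\tag{4}
$$

$$
\Phi=er+mh-U,\qquad U=2W_*\Big(1-\frac1\lambda\Big),\qquad (\Phi'')^{-1}=\lambda\,p''(z_0)^{-1}+\frac{\lambda^3}{2W_*}z_0z_0^{\mathsf T}.\tag{5}
$$

*(ii) Everywhere $0\le U<2W_*$ and $|e|\le e_*$, and $\sup|m|=m_*$, where*

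$$
m_*=\Big[\frac{W_*}{\Omega(1)}\Big]^{1/(\delta+1)}\simeq1.724\,W_*^{0.172},\qquad e_*=2.56\,W_*^{(1-\alpha)/(2-\alpha)}.\tag{6}
$$

*(iii) Near the origin $\Phi=p\,[1+O(R^{2-\alpha}/W_*)]$, and this expansion may be differentiated term by term.*

*Proof.* The first term in Eq. (3) is the perspective of a convex function, so it is jointly convex in $(z,\lambda)$. The second is strictly convex in $\lambda$. Minimizing over $\lambda$ preserves convexity [12]. Since $p\ge0$, the bracket diverges as $\lambda\to0$ and as $\lambda\to\infty$. Its unique minimum satisfies

$$
W(z/\lambda)=W_*(1-\lambda^{-2}).\tag{7}
$$

Analyticity follows from the implicit function theorem, and evenness from that of $p$.

(i) Put $z_0=z/\lambda$. Stationarity in $\lambda$ gives $\nabla\Phi(z)=\nabla p(z_0)$. Inserting $\lambda p(z_0)=er+mh-\lambda W$ into Eq. (3) gives $U$. The last formula follows by differentiating $z=\lambda z_0$ with respect to $(e,m)$, using $dW=z_0\cdot d(e,m)$.

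(ii) The bound on $U$ holds because $\lambda\ge1$. Now let $W(z_1)=W_*>W(z_0)$. Convexity of $p$ gives

$$
z_1\cdot\nabla p(z_0)\le p(z_1)+W(z_0)<z_1\cdot\nabla p(z_1).
$$

Taking $z_1$ on the $h$ axis gives $|m|<m_*$, and $m_*$ is approached along $\theta=1$. Taking $z_1$ on the two halves of the $r$ axis gives the bound on $e$, with the constants in Appendix A.

(iii) The homogeneity of $p$ implies

$$
\Phi(\ell r,\ell^{\beta\delta}h;W_*)=\ell^{2-\alpha}\,\Phi(r,h;W_*/\ell^{2-\alpha}).
$$

For $z$ on the compact curve $R=1$ of Eq. (1), Eq. (7) makes $\lambda$ analytic in $\theta$ and $1/W_*$ near $1/W_*=0$. The same is then true of $\Phi=p-W^2/(4W_*)+\dots$, and rescaling gives the claim. ∎

Thus $W_*$ changes neither the critical exponents nor the leading amplitudes. It sets the range of densities over which the scaling form applies.

**3. Map to the QCD phase diagram.** Choose smooth even functions $r(x)$ and $h(x)$. In the region where the critical term acts, we require $\nabla h\ne0$ on $h=0$, and $\nabla r,\nabla h$ independent on $r=h=0$.

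Any linear map around a point $(T_c,\boldsymbol\mu_c)$ with $\boldsymbol\mu_c\neq0$ can be made even by the replacement

$$
\boldsymbol\mu-\boldsymbol\mu_c\ \to\ t\boldsymbol\mu-\tfrac12(t^2+1)\boldsymbol\mu_c,\qquad t=\boldsymbol\mu\cdot\boldsymbol\mu_c/|\boldsymbol\mu_c|^2.
$$

This leaves the value and gradient at $\boldsymbol\mu_c$ unchanged. For one chemical potential it is the quadratic map of Ref. [5]. All values of the parameters $(\omega,\rho,\alpha_1,\alpha_2)$ of Ref. [3] that define an invertible map are therefore included.

**4. Choose a baseline and a window.** Let $P_0(x)$ be a smooth even crossover pressure matched to lattice QCD. Let $A(x)\ge0$ be smooth and even. We require that $A$ vanish near $\boldsymbol\mu=0$, and it may also vanish at low and high temperature. Its value at the critical point is the amplitude of the singularity.

**5. Form the full pressure,**

$$
P=P_0+A\,[\Phi(r,h)-S].\tag{8}
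$$

The smooth even subtraction $S(x)$ is optional and is nonzero only in Sec. IV B. The critical surface is $\Sigma=\{r=h=0,\ A>0\}$. The first-order hypersurface is $\{h=0,\ r<0,\ A>0\}$.

**6. Differentiate.** At a point $x$, freeze $e$, $m$ and $U$ at their values there, taking either side on the cut. This defines a smooth function of $x'$,

$$
P_x(x')=P_0(x')+A(x')\,[e\,r(x')+m\,h(x')-U-S(x')].\tag{9}
$$

A convex function lies above its tangent planes, and $A\ge0$. Hence $P\ge P_x$ on $D$, with equality at $x$. Off the transition, the densities $y=(s,n_B,n_Q,n_S)$ and the Hessian $H$ of $P$ are

$$
y=\nabla P_x,\qquad H=H_x+A\,Z\,\Phi''Z^{\mathsf T},\qquad Z=(\nabla r,\nabla h),\tag{10}
$$

where $H_x$ is the Hessian of $P_x$ at $x$. Across the first-order hypersurface, $y$ jumps by $2A|m|\nabla h$.

## III. Stability, causality and strangeness neutrality

With the enthalpy density $w=x\cdot y=\epsilon+P$, define

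$$
\mathcal M[P]=\begin{pmatrix}H&y\\ y^{\mathsf T}&w\end{pmatrix}\oplus\operatorname{diag}(P,s,\epsilon).\tag{11}
$$

This matrix is linear in $P$. A linear matrix condition of this kind was used for one conserved charge in Ref. [13]. The underlying link between stability and causality is discussed in Ref. [14].

We call $P$ **admissible** if it is convex, smooth outside a closed transition set of measure zero, and obeys $\mathcal M[P]\ge0$ wherever it is smooth.

An admissible EoS is causal. Along an adiabat all densities scale together, $dy=y\,d\tau$. Therefore $d\epsilon=w\,d\tau$, $dP=y\cdot dx$, and $dx^{\mathsf T}H\,dx=dx\cdot dy=dP\,d\tau$. Positivity of $\mathcal M$ gives

$$
(dP)^2\le w\,dx^{\mathsf T}H\,dx=dP\,d\epsilon,
$$

so $0\le c_s^2\le1$.

The same argument covers the mixed phase, with $y$, $H$ and $w$ replaced by volume averages. A change of volume fraction adds to $dy$ a term along $\nabla h$, which is orthogonal to $dx$ on the coexistence hypersurface.

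Conversely, for $H>0$ one has $c_s^2=y^{\mathsf T}H^{-1}y/w$. By the Schur complement, positivity of the first block of $\mathcal M$ then demands no more than $0\le c_s^2\le1$.

**We assume that $\mathcal M[P_0]>0$ on $D$.** This says that the baseline is itself strictly stable and causal, with positive $P$, $s$ and $\epsilon$. Appendix B shows that such a baseline exists on any $D$ for lattice data of any finite order.

To impose $n_S=0$ and $n_Q=Yn_B$ with $Y=0.4$, we follow Ref. [15] and use

$$
\bar x=(T,\ \mu_B+Y\mu_Q),\qquad \zeta=(\mu_Q,\mu_S).
$$

The densities conjugate to $\bar x$ are $\bar y=(s,n_B)$, and those conjugate to $\zeta$ are $q=(n_Q-Yn_B,\,n_S)$. The constraints read $q=0$, so the neutral pressure is

$$
\bar P(\bar x)=\min_\zeta P(\bar x,\zeta).\tag{12}
$$

We consider those $\bar x$ for which the minimum is interior to $D$. A minimum on the first-order hypersurface describes a mixture that is neutral on average. Equation (12) thus includes the non-congruent Gibbs construction used in Refs. [6,7,15].

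Partial minimization preserves convexity, and adiabats preserve $q=0$. Hence $\bar P$ is stable and causal whenever $P$ is admissible.

If $r$, $h$ and $A$ depend only on $\bar x$, and $S=0$, then $\bar P=\bar P_0+A\Phi$. This special case is the setting of Ref. [3], where the neutral pressure itself carries the Ising singularity.

## IV. Results

### A. Every Ising mapping can be realized

For a smooth function $F$, let $\|F\|$ be the smallest number $N$ such that

$$
-N\mathcal M[P_0]\le\mathcal M[F]\le N\mathcal M[P_0]\quad\text{on }D.
$$

It is finite because $D$ is compact.

**Theorem 1.** *Suppose that*

$$
\eta\equiv m_*\|Ah\|+e_*\|Ar\|+2W_*\|A\|+\|AS\|<1.\tag{13}
$$

*Then the pressure (8) has the following properties.*

*(a) It is even and admissible on $D$. Both $P$ and $\bar P$ are stable and causal, including in the mixed phase.*

*(b) It is smooth except on $\Sigma$ and on the first-order hypersurface. Its leading singular part at $\Sigma$ is $A\,p(r,h)$.*

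*(c) All Taylor coefficients of $P$ and $\bar P$ at $\boldsymbol\mu=0$ equal those of the baseline.*

*(d) $P$, $s$ and $\epsilon$ differ from their baseline values by at most a fraction $\eta$.*

*For $S=0$, condition (13) holds for all sufficiently small $W_*$, whatever $r$, $h$ and $A$ are.*

*Proof.* By linearity,

$$
\mathcal M[P_x]=\mathcal M[P_0]+m\,\mathcal M[Ah]+e\,\mathcal M[Ar]-U\mathcal M[A]-\mathcal M[AS].
$$

Part (ii) of the Lemma then gives

$$
(1-\eta)\,\mathcal M[P_0]\le\mathcal M[P_x]\le(1+\eta)\,\mathcal M[P_0].\tag{14}
$$

The functions $P$ and $P_x$ have the same value and gradient at $x$, which proves (d).

For (a) we use only that $\mathcal M[P_x]>0$ at the point $x$ itself. By Eq. (10), $\mathcal M[P]\ge\mathcal M[P_x]>0$ at every regular point. To prove convexity across the singular set, suppose that $P$ exceeded its chord on some segment. The difference would have an interior maximum at some point $x$. Since $P_x\le P$ with equality at $x$, the difference between $P_x$ and the chord would also be maximal there. This contradicts $H_x>0$. Section III now gives the rest of (a).

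Part (b) follows from the Lemma. Part (c) holds because $P=P_0$ near $\boldsymbol\mu=0$. Finally, the norms in Eq. (13) do not depend on $W_*$, while $m_*$ and $e_*$ vanish as $W_*\to0$. ∎

For $S=0$ we have $e=m=U=0$ on $\Sigma$, so the densities there are those of the baseline. The neutral critical points are therefore exactly the intersections of $\Sigma$ with the neutral surface of $P_0$. With step 3, this gives the following.

**Corollary.** *Choose any interior point with $\boldsymbol\mu\ne0$ on the neutral surface of the baseline, any invertible Ising map, and any amplitude. There is a stable and causal strangeness-neutral EoS with this critical point and this leading singularity, and with all the Taylor coefficients of the baseline.*

The saturation is what makes this possible. For a window that closes at low and high temperature, $Ap$ is positive inside some segment and zero at both ends. It is then not convex, and a large enough multiple destabilizes any fixed baseline. The excluded parameter regions of Refs. [2,5,7,9] thus depend on how the scaling form is continued away from the critical point.

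In practice, for $S=0$, one evaluates three norms of smooth functions and solves Eq. (13) for $W_*$. No singular quantity has to be sampled. Where $A=0$ the baseline is untouched, including the hadron list used to match to a transport code.

### B. The largest possible latent heat

We now show that $W_*$ can be taken almost as large as thermodynamics permits. Assume $\nabla h\neq0$ wherever $h=0$ in $D$, and let the EoS differ from the baseline only for $|h|<\Delta$. With the subscript 0 denoting baseline quantities, define

$$
K=H_0-\frac{y_0y_0^{\mathsf T}}{w_0}>0,\qquad k=\big(\nabla h^{\mathsf T}K^{-1}\nabla h\big)^{-1}.\tag{15}
$$

Write the jump of the densities across $h=0$ as $j\,\nabla h$. The jump in energy density is then $j\,x\cdot\nabla h$.

**Theorem 2.** *(a) Let $P$ be any admissible pressure, not necessarily of the form (8), that equals $P_0$ for $|h|\ge\Delta$. At each interior point $x_0$ of $D$ with $h(x_0)=0$,*

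$$
j\le2k\Delta+O(\Delta^2),\tag{16}
$$

*with a remainder independent of $P$.*

*(b) Fix $r$, $h$, a number $0<\kappa<1$, and a window $A_1$ as in step 4 with $\Lambda\equiv\max_{h=0}(A_1/k)>0$. For all small $\Delta$ there is an admissible pressure of the form (8) that equals $P_0$ for $|h|\ge\Delta$ and has leading singular part $A_1p(r,h)$. At each point of its first-order hypersurface,*

$$
j=2\kappa\Delta\,\frac{A_1}{\Lambda}\,[C+o(1)],\qquad C=\theta_0\Big[\frac{\Omega(1)}{\Omega(\theta_0)}\Big]^{1/(\delta+1)}\simeq0.903.\tag{17}
$$

For $\kappa$ close to 1, the jump therefore exceeds 90% of the bound (16) wherever $A_1/k$ is maximal. One may choose $A_1$ so that this is the case along the whole first-order hypersurface.

*Proof of (a).* Take a point of the window within $O(\Delta)$ of $x_0$, and a fixed direction $v'$ transverse to $h=0$. The line through the point along $v'$ leaves the window on both sides after a distance $O(\Delta)$. By convexity, $v'\cdot y$ lies between the baseline values at the two exits. Four independent directions give $y=y_0(x_0)+O(\Delta)$.

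Now set $v=kK^{-1}\nabla h$ at $x_0$, so that $v\cdot\nabla h=1$ and $v^{\mathsf T}Kv=k$. The line $x_0+tv$ crosses the window in a parameter interval of length $2\Delta+O(\Delta^2)$. After an arbitrarily small tilt of $v$, we may assume that it meets the transition set in a set of measure zero.

The total increase of $v\cdot y$ across the window is that of the baseline, $2\Delta\,v^{\mathsf T}H_0v+O(\Delta^2)$. This monotone function jumps by $j$ at $x_0$. Almost everywhere else its slope is $v^{\mathsf T}Hv\ge(v\cdot y)^2/w$. Hence

$$
j+2\Delta\,\frac{(v\cdot y_0)^2}{w_0}\le2\Delta\,v^{\mathsf T}H_0v+O(\Delta^2),
$$

which is Eq. (16).

*Proof of (b).* Pick $\kappa<\kappa'<\tau_0<1$. There is a smooth even function $\sigma$ with $\sigma(\tau)=|\tau|$ for $|\tau|\ge\tau_0$ and $0\le\sigma''\le1/\kappa'$: take for $\sigma''$ an even bump of integral 2. Let $f\ge0$ be smooth, equal to 1 for $|\tau|\le\tau_0$ and to 0 for $|\tau|\ge1$. Set

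$$
A=A_1f(h/\Delta),\qquad S=m_*\Delta\,\sigma(h/\Delta),\qquad m_*=\kappa\Delta/\Lambda.
$$

The last relation fixes $W_*=O(\Delta^{\delta+1})$ and $e_*=O(\Delta^{(1-\alpha)/\beta})$. Both are $o(\Delta^2)$, since $(1-\alpha)/\beta\simeq2.73$.

As in Theorem 1, it suffices to show that $\mathcal M[P_x]>0$ at $x$. We have

$$
P_x-P_0=A_1\psi(h)+A\,(er-U),\qquad \psi(h)=f(h/\Delta)\,[mh-m_*\Delta\,\sigma(h/\Delta)].
$$

The term $A(er-U)$ and its first two derivatives are $o(1)$. Also $\psi=O(\Delta^2)$ and $\psi'=O(\Delta)$. Up to terms that vanish uniformly with $\Delta$, $\mathcal M[P_x]$ is therefore $\mathcal M[P_0]$ with $A_1\psi''\,\nabla h\nabla h^{\mathsf T}$ added to $H_0$. There are two regions.

* For $|h|\le\tau_0\Delta$, we have $A_1\psi''=-A_1m_*\sigma''/\Delta\ge-(\kappa/\kappa')k+o(1)$. The Schur complement $K-t\,\nabla h\nabla h^{\mathsf T}$ is positive definite precisely for $t<k$. Since $\kappa/\kappa'<1$, positivity holds with a uniform margin.

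* For $\tau_0\Delta\le|h|\le\Delta$, compare $\Phi=er+mh-U$ with tangent planes whose slope in $h$ tends to $m_*\operatorname{sgn}h$. This gives
$$0\le(m_*-m\operatorname{sgn}h)\,|h|\le2e_*|r|+2W_*=o(\Delta^2).$$
So $m-m_*\operatorname{sgn}h=o(\Delta)$. Here $\psi=(m-m_*\operatorname{sgn}h)\,h\,f(h/\Delta)$, and thus $\psi''=o(1)$.

This proves admissibility. At a fixed point of the cut with $r<0$, Eq. (4) gives $|r|=\lambda R(\theta_0^2-1)$. As $W_*\to0$ we have $R\to0$, so $\lambda\to\infty$ and $W/W_*\to1$. Then $|m|/m_*\to C$, and $j=2A_1|m|$ gives Eq. (17). ∎

The same proof applies with $m_*|h|$ in place of $\Phi$, which has no critical point and gives $C=1$. The coefficient $2k$ in Eq. (16) is therefore optimal.

### C. The neutral critical point

Let $S=0$, assume Eq. (13), and let $x_c$ be a neutral critical point. We consider the generic case in which $J=\partial(r,h)/\partial\zeta$ is invertible at $x_c$. Then $\Sigma$ is locally a graph $\zeta_\Sigma(\bar x)$, and we define the smooth function

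$$
P_\Sigma(\bar x)=P_0\big(\bar x,\zeta_\Sigma(\bar x)\big).
$$

It is known from fluid mixtures that fixing densities weakens or removes critical divergences [16,17]. For our EoS the limiting values can be computed from the baseline and the shape of $\Sigma$ alone.

**Theorem 3.** *As $x_c$ is approached through single-phase neutral states,*

$$
\bar P''\to P_\Sigma''(\bar x_c)>0,\qquad c_s^2\to\frac{\bar y^{\mathsf T}(P_\Sigma'')^{-1}\bar y}{w}\bigg|_{x_c}>0.\tag{18}
$$

*Proof.* The entries of $(p'')^{-1}$ scale as $R^\alpha$, $R^{1-\beta}$ and $R^{\beta(\delta-1)}$. Hence $(\Phi'')^{-1}\to0$ by Eq. (5). Also $H_x\to H_0$. The Woodbury identity applied to Eq. (10) gives

$$
H^{-1}\to H_0^{-1}-H_0^{-1}Z\,(Z^{\mathsf T}H_0^{-1}Z)^{-1}Z^{\mathsf T}H_0^{-1}=E\,(E^{\mathsf T}H_0E)^{-1}E^{\mathsf T},
$$

where $E=\partial(\bar x,\zeta_\Sigma)/\partial\bar x$ obeys $Z^{\mathsf T}E=0$. The equality holds because both sides annihilate $Z$ and send $H_0E$ to $E$.

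At fixed $q$, $(\bar P'')^{-1}$ is the $\bar x\bar x$ block of $H^{-1}$. The upper block of $E$ is the identity, so $\bar P''\to E^{\mathsf T}H_0E$. This equals $P_\Sigma''$, because the term containing $\zeta_\Sigma''$ is multiplied by $q=0$. The sound speed follows from $c_s^2=y^{\mathsf T}H^{-1}y/w$ with $y=(\bar y,0)$. ∎

For a given $\Sigma$, these limits are independent of $A$, $W_*$ and the scales and angles of the map. The susceptibility $\chi_2^B$ at fixed $\mu_Q,\mu_S$ still diverges with the Ising exponent if $\partial h/\partial\mu_B\ne0$.

### D. Correlation length

The correlation length scales as $\xi\sim R^{-\nu}$ with $\nu\simeq0.63$, where $\sim$ means equality up to bounded factors. In the setting of Theorem 3, the neutrality condition reads

$$
q_0(x)+A\,J^{\mathsf T}(e,m)+\Phi\,\partial_\zeta A=0,
$$

with $m$ volume-averaged in the mixed phase. We have $\zeta-\zeta_\Sigma=O(R)$ and $\Phi=O(R^{2-\alpha})$, whereas $|e|+|m|\gtrsim R^{1-\alpha}$. Therefore

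$$
(e,m)=-(AJ^{\mathsf T})^{-1}L\,(\bar x-\bar x_c)+o(|\bar x-\bar x_c|),
$$

where $L$ is the derivative of $q_0$ along $\Sigma$. On any ray along which the linear term in $e$ is nonzero, it follows that $R^{1-\alpha}\sim|\bar x-\bar x_c|$, so

$$
\xi\sim|\bar x-\bar x_c|^{-\nu/(1-\alpha)}.\tag{19}
$$

This is Fisher's renormalized exponent [16], about $0.71$. When $r$ and $h$ are independent of $\zeta$, as in Ref. [3], a generic ray gives $\nu/(\beta\delta)\simeq0.40$.

Equations (18) and (19) are asymptotic. The corrections to Eq. (18) decay only as $R^\alpha$, and the critical coupling to strangeness has been argued to be weak at neutrality [18]. The region in which these limits are visible may thus be small.

## V. Conclusions

We have constructed a four-dimensional EoS with an Ising critical surface, together with its exact strangeness-neutral reduction. It keeps every Taylor coefficient of its baseline, and its stability and causality follow from the single inequality (13). Every position of the critical point and every Ising mapping can be realized.

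What thermodynamics limits is the range of densities spanned by the transition. For narrow windows we determined this limit and came within 10% of it. For wide windows, Eq. (13) remains sufficient, but we do not claim that it is optimal. The size of the scaling region for a particular tabulated baseline remains to be evaluated, after checking that this baseline obeys $\mathcal M[P_0]>0$.

## Appendix A: Convexity of the Ising parametrization

Let $u=1-\theta^2$ and $d=1-(1-2\beta)\theta^2$. For $X=R^n\tilde X(\theta)$, Eq. (1) gives

$$
\frac{\partial X}{\partial m}\Big|_r=R^{n-\beta}\,\frac{2n\theta\tilde X+u\tilde X'}{d},\qquad
\frac{\partial X}{\partial r}\Big|_m=R^{n-1}\,\frac{n\tilde X-\beta\theta\tilde X'}{d}.\tag{A1}
$$

The free energy $F=mh-p=R^{2-\alpha}g$ obeys $\partial F/\partial m=h$. This fixes $g=\sum_{i=0}^3c_iu^i$, with

$$
c_0=\frac{\beta(1+a+b)}{2-\alpha},\qquad c_1=\frac{(1-2\beta)(1+a+b)-2\beta(a+2b)}{2(1-\alpha)},
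$$

$$
c_2=\frac{(1-2\beta)(a+2b)-2\beta b}{2\alpha},\qquad c_3=-\frac{(1-2\beta)b}{2(1+\alpha)}.
$$

Then $e=-\partial F/\partial r=R^{1-\alpha}\tilde e$ and $\Omega=g+u\tilde e$. To the digits shown,

$$
\begin{aligned}
g&=0.04242+0.32104\,u-1.21257\,u^2-0.00126\,u^3,\\
\tilde e&=-0.44405+2.05218\,u-0.00024\,u^2,\\
\Omega&=0.04242-0.12301\,u+0.83961\,u^2-0.00150\,u^3.
\end{aligned}
$$

Applying Eq. (A1) again gives

$$
\frac{\partial h}{\partial m}\Big|_r=R^{\beta(\delta-1)}\,\frac{1-0.1564\,\theta^2-0.0586\,\theta^4-0.0150\,\theta^6}{d},
$$

$$
\frac{\partial e}{\partial r}\Big|_m=R^{-\alpha}\,\frac{0.9425+0.4898\,u+0.0001\,u^2}{d}.
$$

For $\theta^2\le\theta_0^2\simeq1.3310$, the two numerators exceed $0.65$ and $0.77$, and $d>0.53$. These margins are far larger than the rounding errors.

The first numerator is also the Jacobian of $(R,\theta)\mapsto(r,h)$ divided by $R^{\beta\delta}$. The parametrization is therefore regular up to both sides of the cut. The two derivatives equal $1/p_{hh}$ and $p_{rr}-p_{rh}^2/p_{hh}$, so $p''>0$.

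Across the cut, $p$ is continuous and $p_h$ jumps upward. Hence $p$ is convex on every line that avoids the origin, and by continuity on every line. Since $p$ and $\nabla p$ vanish at the origin, strict convexity along rays gives $p>0$ and $W>0$ elsewhere.

The constants used in the text follow from these values:

| $\theta$ | $0$ | $1$ | $\theta_0$ |
|---|---|---|---|
| $\Omega$ | $0.7575$ | $0.04242$ | $0.1752$ |
| $\tilde e$ | $1.608$ | $-0.444$ | $-1.123$ |

In particular, $|\tilde e|\,\Omega^{-(1-\alpha)/(2-\alpha)}$ is $1.833$ at $\theta=0$ and $2.552$ at $\theta=\theta_0$. This gives the bound $e_*$ in Eq. (6).

## Appendix B: Existence of a baseline

Let $P_N$ be the lattice Taylor polynomial of even order $N\ge2$, with coefficients smooth in $T$. Assume that at $\boldsymbol\mu=0$ one has $P,s,\epsilon>0$, a positive definite charge susceptibility matrix, and $0<c_s^2<1$. Then $\mathcal M[P_N]>0$ in a neighborhood of $\boldsymbol\mu=0$.

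Choose $T_1$ above all temperatures in $D$, and set

$$
P_0=P_N+B\varphi^n,\qquad \varphi=\frac{|\boldsymbol\mu|^2}{T_1-T},\qquad n=\frac N2+1.
$$

The added term leaves the coefficients through order $N$ unchanged. For $\boldsymbol\mu\ne0$ we have $x\cdot\nabla\varphi>2\varphi$, so $\varphi^n$ has positive pressure, entropy density and energy density. Its Schur complement is

$$
H-\frac{yy^{\mathsf T}}{w}=n\varphi^{n-1}\left[\varphi''+\Big(\frac{n-1}{\varphi}-\frac1{x\cdot\nabla\varphi}\Big)\nabla\varphi\,\nabla\varphi^{\mathsf T}\right].
$$

The coefficient in parentheses is positive. The matrix $\varphi''$ is positive semidefinite, with kernel spanned by $(T-T_1,\boldsymbol\mu)$. The derivative of $\varphi$ along this vector is $\varphi\neq0$. Thus $\mathcal M[\varphi^n]>0$ for $\boldsymbol\mu\ne0$, and it vanishes at $\boldsymbol\mu=0$.

Near $\boldsymbol\mu=0$, $\mathcal M[P_0]$ is positive definite for every $B\ge0$. On the compact remainder of $D$ it is positive definite for large $B$. This baseline serves to show that the hypothesis can always be met. For phenomenology one would use a baseline with hadron-gas and Stefan–Boltzmann limits.
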